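\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\mipc}{{\sf MIPC}}
\newcommand{\mpipc}{{\sf M^+IPC}}
\newcommand{\ms}{{\sf MS4}}
\newcommand{\ts}{{\sf TS4}}
\newcommand{\mst}{{\sf MS4.t}}
\newcommand{\grz}{{\sf grz}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sM}{{\sf M}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Op}{\mathcal O}
\newcommand{\boxf}{\blacksquare_F}
\newcommand{\boxp}{\blacksquare_P}
\newcommand{\diaf}{\blacklozenge_F}
\newcommand{\diap}{\blacklozenge_P}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

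\title[Temporal interpretation of all monadic intuitionistic logics]
{Temporal interpretation of intuitionistic quantifiers: All monadic logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili and Carai connected the monadic intuitionistic calculus $\sf MIPC$ and the classical systems $\sf MS4$, $\sf TS4$, and $\sf MS4.t$ by five full and faithful translations. We show that exactly one of the five remains full and faithful under the addition of arbitrary axioms, namely the temporal translation of $\sf MIPC$ into $\sf TS4$. Thus, every extension of $\sf MIPC$ has a temporal interpretation. In contrast, continuum many extensions of $\sf MIPC$ have no modal companion with respect to the G\"odel translation, which answers a question of the same authors. We also prove that a modal companion always exists in the presence of the monadic Casari axiom. As a byproduct, the minimal tense extension of every transitive modal logic is conservative.
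\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of the G\"odel translation comes from its stability under new axioms. By a theorem of Dummett and Lemmon \cite{DL59}, every superintuitionistic logic embeds fully and faithfully into the extension of $\sf S4$ by the translations of its theorems. In this paper we ask whether intuitionistic quantifiers have a classical interpretation with the same property.

We work with the one-variable fragment $\mipc$ of intuitionistic predicate logic. Fischer Servi \cite{FS77} proved that the G\"odel translation $(-)^t$ embeds it into $\ms$. Bezhanishvili and Carai \cite{BC20} proved that it embeds into a tense logic $\ts$ by a translation $(-)^\natural$ that reads $\forall$ as ``always in the future'' and $\exists$ as ``sometime in the past.'' They compared the two embeddings inside a third system $\mst$, obtaining five full and faithful translations:
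\[
\begin{tikzcd}
& \ms \arrow[rd, "\#"] & \\
\mipc \arrow[ru, "t"] \arrow[rd, "\natural"'] \arrow[rr, "\flat"] & & \mst \\
& \ts \arrow[ru, "\dagger"'] &
\end{tikzcd}
\]
These theorems concern the four base systems. Later work on their extensions showed that the Blok--Esakia theorem and Esakia's theorem fail in the monadic setting \cite{BC24a,BC24b}, and that Esakia's theorem does hold for the logic $\mpipc$ obtained by adding the monadic Casari axiom \cite{BC25}. Kripke complete extensions of $\mipc$ have modal companions \cite[Prop.~3.11]{BC24b}. Whether all extensions do is left open in \cite[Rem.~3.10]{BC24b} and again in \cite[Sec.~5]{BC25}.

Our main result (Theorem~\ref{thm:temporal}) extends the temporal interpretation from $\mipc$ to all of its extensions. For every set of formulas $\Gamma$,
\[
\mipc+\Gamma\vdash\varphi \quad\text{iff}\quad \ts+\Gamma^\natural\vdash\varphi^\natural .
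\]
None of the other four arrows has this property (Theorem~\ref{thm:five}). In particular, the above question has a negative answer. We give an explicit finitely axiomatized extension of $\mipc$ with no modal companion, and show that there are continuum many logics without one (Theorem~\ref{thm:nocompanion}). On the other hand, every extension of $\mpipc$ has a modal companion, whether or not it is Kripke complete (Theorem~\ref{thm:casari}).

The main result is proved by adjoining the values of the past modality one at a time, without changing the universal theory of the algebra. The negative results use algebras of finite and cofinite sets, and the result on $\mpipc$ uses iterated substitutions on finite models. We end by applying the first method to superintuitionistic and transitive modal logics.

\section{The five translations}

This section collects the background we need. Details can be found in \cite[Secs.~2--4]{BC20}.

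\subsection{Algebras}

A \emph{monadic Heyting algebra} is a triple $\fA=(H,\forall,\exists)$ in which $H$ is a Heyting algebra and $\forall,\exists$ are the right and left adjoints of the inclusion of a Heyting subalgebra $H_0$. Thus, $H_0$ is the set of fixpoints of either quantifier, and
\begin{equation}\label{eq:frob}
\forall(a\wedge e)=\forall a\wedge e,\qquad \exists(a\wedge e)=\exists a\wedge e\qquad(a\in H,\ e\in H_0).
\end{equation}
We write $-a$ for boolean complement and reserve $\neg a$ for $a\to0$. The algebras of the classical systems are the following boolean algebras with operators, where diamonds and $\exists$ denote the dual operators.
\begin{enumerate}
\item In an \emph{$\ms$-algebra} $(B,\Box,\forall)$, $\Box$ is an $\sf S4$-operator, $\forall$ is an $\sf S5$-operator, and $\Box\forall a\le\forall\Box a$.
\item An \emph{$\mst$-algebra} is an $\ms$-algebra $(B,\Box_F,\forall)$ with a further $\sf S4$-operator $\Box_P$ such that $\Diamond_P$ is left adjoint to $\Box_F$.
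\item In a \emph{$\ts$-algebra} $(B,\Box,\boxf,\boxp)$, all three boxes are $\sf S4$-operators, $\diap$ is left adjoint to $\boxf$, and $\Diamond a\le\diaf a\le\Diamond(\diaf a\wedge\diap a)$.
\end{enumerate}
The logics of these four varieties are $\mipc$, $\ms$, $\mst$, and $\ts$. An \emph{extension} of one of them is a superset closed under modus ponens, substitution, and the necessitation rules. Every extension is the logic of its Lindenbaum--Tarski algebra. We write $\sL+\Gamma$ for the least extension containing $\sL\cup\Gamma$, and $\grz$ for $\Box(\Box(p\to\Box p)\to p)\to p$.

\subsection{Frames}

An \emph{$\mipc$-frame} is a triple $\fF=(X,R,Q)$ in which $R$ is a partial order, $Q\supseteq R$ is a quasi-order, and
\begin{equation}\label{eq:O}\tag{O}
xQy\ \Rightarrow\ (\exists z)(xRz\ \&\ zE_Qy).
\end{equation}
Here $E_Q=Q\cap Q^{-1}$, and its classes are called \emph{clusters}. If $xRy$, we say that $x$ \emph{sees} $y$. If in addition $x\ne y$, then $y$ is a \emph{proper successor} of $x$.

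The $R$-upsets form a monadic Heyting algebra $\fF^+$, where
\[
U\to V=X\setminus R^{-1}[U\setminus V],\quad \forall U=X\setminus Q^{-1}[X\setminus U],\quad \exists U=E_Q[U]=Q[U].
\]
The powerset of $X$ is an $\ms$-algebra with the boxes of $R,E_Q$, an $\mst$-algebra with the boxes of $R,R^{-1},E_Q$, and a $\ts$-algebra with the boxes of $R,Q,Q^{-1}$. If $X$ is finite, the box of $R$ validates $\grz$.

The \emph{canonical frame} $\fA_+$ of a monadic Heyting algebra consists of its prime filters, with $xRy$ iff $x\subseteq y$, and $xQy$ iff $x\cap H_0\subseteq y$. It is an $\mipc$-frame, and $\beta(a)=\{x\mid a\in x\}$ embeds $\fA$ into $(\fA_+)^+$ \cite{Bez99}.

\subsection{Translations}

Both $(-)^t$ and $(-)^\natural$ commute with $\bot,\wedge,\vee$ and put $\Box$ in front of letters and implications. On quantifiers,
\[
(\forall\varphi)^t=\Box\forall\varphi^t,\quad(\exists\varphi)^t=\exists\varphi^t,\qquad
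(\forall\varphi)^\natural=\boxf\varphi^\natural,\quad(\exists\varphi)^\natural=\diap\varphi^\natural.
\]
The translation $(-)^\#$ replaces $\Box$ by $\Box_F$, and $(-)^\dagger$ replaces $\Box,\boxf,\boxp$ by $\Box_F,\Box_F\forall,\forall\Box_P$. Finally, $(-)^\flat$ is defined like $(-)^{t\#}$ except that $(\exists\varphi)^\flat=\Diamond_P\exists\varphi^\flat$. By \cite[Sec.~4.3]{BC20},
\begin{equation}\label{eq:commute}
\varphi^{t\#},\ \varphi^{\natural\dagger},\text{ and }\varphi^\flat\text{ are equivalent in }\mst.
\end{equation}

Let $\fB$ be an $\ms$-algebra or a $\ts$-algebra. Its \emph{open} elements, the fixpoints of $\Box$, form a Heyting algebra. Let $\Op(\fB)$ be this algebra with the quantifiers $\Box\forall,\exists$ in the first case and $\boxf,\diap$ in the second. The value of $\varphi^t$, respectively $\varphi^\natural$, under a valuation $v$ in $\fB$ is the value of $\varphi$ under $\Box\circ v$ in $\Op(\fB)$. Therefore,
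\begin{equation}\label{eq:open}
\Op(\fB)\vDash\varphi\quad\text{iff}\quad\fB\vDash\varphi^t\quad(\text{respectively, }\fB\vDash\varphi^\natural).
\end{equation}
Since both translations send theorems to theorems, $\Op(\fB)$ is a monadic Heyting algebra.

\begin{definition}
A translation $(-)^*$ of a logic $\sL_0$ into a logic $\sM_0$ is \emph{hereditary} if for every extension $\sL$ of $\sL_0$ and every formula $\varphi$,
\[
\sL\vdash\varphi\quad\text{iff}\quad\sM_0+\sL^*\vdash\varphi^*.
\]
A \emph{modal companion} of an extension $\sL$ of $\mipc$ is an extension $\sM$ of $\ms$ with $\sL=\{\varphi\mid\sM\vdash\varphi^t\}$.
\end{definition}

\section{Translation of extensions of $\mipc$ into $\ts$}\label{sec:ts}

\subsection{Supports}

We first isolate the elements needed to interpret $\diap$.

\begin{definition}
Let $a,b$ be elements of a monadic Heyting algebra. The \emph{support} of $(a,b)$, if it exists, is the least $c\in H_0$ with $a\le b\vee c$. The algebra is \emph{supported} if every pair has a support.
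\end{definition}

Write $\fA\le_1\fA'$ if $\fA$ is a subalgebra of $\fA'$ and every universal first-order sentence with parameters from $\fA$ that holds in $\fA$ also holds in $\fA'$. This relation is transitive, and each member of a $\le_1$-chain is $\le_1$ the union of the chain. The statement that $e$ is the support of $(a,b)$ is universal in the parameters $a,b,e$. Hence $\le_1$-extensions preserve existing supports.

\begin{lemma}\label{lem:onestep}
For each monadic Heyting algebra $\fA$ and $a,b\in\fA$, there is $\fA'$ such that $\fA\le_1\fA'$ and $(a,b)$ has a support in $\fA'$.
\end{lemma}

\begin{proof}
The set $F=\{c\in H_0\mid a\le b\vee c\}$ contains $1$ and is closed under finite meets. By compactness, some elementary extension of $\fA$ has an element $e$ such that
\[
e=\forall e,\qquad a\le b\vee e,\qquad e\le c\ \text{ for all }c\in F.
\]
Let $\fA'$ be the subalgebra generated by $\fA$ and $e$. Universal sentences pass to subalgebras, so $\fA\le_1\fA'$.

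Put $x\equiv y$ iff $x\wedge e=y\wedge e$. This is a Heyting congruence on $\fA'$, and it respects the quantifiers by \eqref{eq:frob}. Since $e\equiv1$, every element of $\fA'$ is congruent to an element of $\fA$.

Suppose that $c\in\fA'$, $c=\forall c$, and $a\le b\vee c$. Choose $c_0\in\fA$ with $c_0\equiv c$. Replacing $c_0$ by $\forall c_0$, we may assume that $c_0\in H_0$. Then
\[
a\le b\vee(c\wedge e)=b\vee(c_0\wedge e)\le b\vee c_0,
\]
so $c_0\in F$ and $e\le c_0$. Therefore, $e=c_0\wedge e=c\wedge e\le c$. Thus, $e$ is the support of $(a,b)$ in $\fA'$.
\end{proof}

\begin{proposition}\label{prop:supported}
For each monadic Heyting algebra $\fA$ there is a supported $\fA'$ with $\fA\le_1\fA'$.
\end{proposition}

\begin{proof}
Well-order the pairs of elements of $\fA$ and apply Lemma~\ref{lem:onestep} to them in turn, taking unions at limit stages. This gives a $\le_1$-extension in which all pairs from $\fA$ have supports. Repeat the construction $\omega$ times and take the union.
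\end{proof}

\begin{remark}
Adjoining least elements of definable filters without leaving a variety has a precedent in the enrichment of Heyting algebras due to Kuznetsov and Muravitsky (see \cite{KM86,JK25}). There the filter consists of the elements dense over a given element.
\end{remark}

\begin{proposition}\label{prop:envelope}
Each supported monadic Heyting algebra $\fA$ is isomorphic to $\Op(\fB)$ for a $\ts$-algebra $\fB$ validating $\grz$.
\end{proposition}

\begin{proof}
Let $\fA_+=(X,R,Q)$, and let $B$ be the boolean subalgebra of $\wp(X)$ generated by $\beta[H]$. Its elements are the finite unions of sets $D=\beta(a)\setminus\beta(b)$. Since $\beta$ is an embedding and $R\subseteq Q$,
\[
R^{-1}[D]=X\setminus\beta(a\to b),\qquad Q^{-1}[D]=X\setminus\beta(\forall(a\to b)).
\]
We show that $Q[D]=\beta(e)$, where $e$ is the support of $(a,b)$. We have $D\subseteq\beta(e)$, and $\beta(e)$ is a $Q$-upset, so $Q[D]\subseteq\beta(e)$.

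Conversely, let $y\in\beta(e)$, and let $I$ be the ideal generated by $b$ and $H_0\setminus y$. The set $H_0\setminus y$ contains $0$ and is closed under finite joins. So if $a\in I$, then $a\le b\vee c$ for some $c\in H_0\setminus y$. This gives $e\le c$, contradicting $e\in y$. Hence there is a prime filter $x$ that contains $a$ and is disjoint from $I$. Then $x\in D$ and $xQy$.

Thus, $B$ is the universe of a subalgebra $\fB$ of the $\ts$-algebra $\wp(X)$. By the formula for $R^{-1}[D]$, its open elements are exactly the members of $\beta[H]$. So $\beta$ is an isomorphism of $\fA$ onto $\Op(\fB)$. Finally, an $\sf S4$-algebra generated as a boolean algebra by its open elements validates $\grz$ (see \cite[Sec.~3.5]{Esa19}).
\end{proof}

\subsection{The temporal translation is hereditary}

\begin{theorem}\label{thm:temporal}
For every set $\Gamma\cup\{\varphi\}$ of formulas of $\mipc$, the following are equivalent.
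\begin{enumerate}
\item $\mipc+\Gamma\vdash\varphi$.
\item $\ts+\Gamma^\natural\vdash\varphi^\natural$.
\item $\ts+\grz+\Gamma^\natural\vdash\varphi^\natural$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). If a $\ts$-algebra $\fB$ validates $\Gamma^\natural$, then $\Op(\fB)$ validates $\Gamma$ by \eqref{eq:open}, and hence validates $\varphi$. So $\fB\vDash\varphi^\natural$, which proves (2). Clearly (2) implies (3).

If (1) fails, some monadic Heyting algebra $\fA$ validates $\Gamma$ and refutes $\varphi$. So does the supported algebra $\fA'$ of Proposition~\ref{prop:supported}. By Proposition~\ref{prop:envelope} and \eqref{eq:open}, some $\ts$-algebra validates $\grz$ and $\Gamma^\natural$ and refutes $\varphi^\natural$. Thus, (3) fails.
\end{proof}

\section{Translation of extensions of $\mipc$ into $\ms$}\label{sec:ms}

We next show that Theorem~\ref{thm:temporal} has no analogue for the G\"odel translation. We find equations that are solvable in $\Op(\fB)$ for every $\ms$-algebra $\fB$, and then a monadic Heyting algebra in which they have no solution. The use of finite and cofinite sets to exclude an alternating valuation is familiar from Kripke incompleteness proofs, such as Fine's \cite{Fin74}.

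\subsection{The axiom}

Let $\kappa(m,e,h,s)$ be the conjunction of
\[
\big((h\to m)\wedge\exists(e\wedge(m\to h))\big)\to s
\quad\text{and}\quad
\big(s\wedge\forall(e\to m\vee h)\big)\to m\vee h.
\]

\begin{lemma}\label{lem:kappa}
Let $\fB$ be an $\ms$-algebra and $m,e\in\Op(\fB)$. There is $s\in\Op(\fB)$ such that $\kappa(m,e,h,s)=1$ in $\Op(\fB)$ for all $h\in\Op(\fB)_0$.
\end{lemma}

\begin{proof}
We compute in $\fB$, with $\to$ denoting the implication of $\Op(\fB)$. Put
\[
s=\Box(m\vee\exists(e\wedge-m)).
\]
Both $h$ and $-h$ are fixpoints of $\exists$. Let $w=(h\to m)\wedge\exists(e\wedge(m\to h))$. Then $w\wedge h\le m$ and
\[
w\wedge-h\le\exists(e\wedge(m\to h)\wedge-h)\le\exists(e\wedge-m).
\]
Since $w$ is open, $w\le s$. This is the first conjunct. For the second,
\[
s\wedge-m\wedge-h\le\exists(e\wedge-m\wedge-h)=-\forall(-e\vee m\vee h)\le-\Box\forall(e\to m\vee h).\qedhere
\]
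\end{proof}

We also need formulas that identify the maximal points of a frame. Let $\varepsilon_1,\dots,\varepsilon_4$ be $p\wedge q$, $p\wedge\neg q$, $\neg p\wedge q$, $\neg p\wedge\neg q$. For $n=3,4$ put
\[
\psi_n=\bigvee_{i\le n}\neg\varepsilon_i,\qquad\mu_n=\bigvee_{i\le n}\neg\neg\varepsilon_i.
\]

\begin{lemma}\label{lem:tags}
Suppose an $\mipc$-frame has exactly $n$ points that are $R$-maximal, every point sees one of them, and $r$ is the only point that sees all of them. If $\psi_n$ is false at $x$ under some valuation, then:
\begin{enumerate}
\item $x=r$;
\item the maximal points can be listed as $m_1,\dots,m_n$ so that $\neg\varepsilon_i$ is true exactly at the points that do not see $m_i$;
\item $\mu_n$ is true exactly at the points that see only one maximal point.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\le n$, the point $x$ sees a maximal point $m_i$ satisfying $\varepsilon_i$. The $\varepsilon_i$ are pairwise inconsistent, so the $m_i$ are distinct and exhaust the maximal points. This gives (1). A negation $\neg\alpha$ is true at a point iff $\alpha$ is false at all maximal points it sees. This gives (2) and (3).
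\end{proof}

\begin{definition}
For distinct $i,j\in\{1,2,3,4\}$ take a new letter $s_{ij}$ and put
\begin{align*}
\nu_{ij}&=(\neg\varepsilon_j\to s_{ij}\vee\mu_4)\vee(\neg\varepsilon_j\wedge s_{ij}\to\mu_4),\\
\eta_{ij}&=\forall(\nu_{ij}\to\neg\varepsilon_j\vee\mu_4),\\
\chi_{ij}&=\kappa(\mu_4,\neg\varepsilon_i,\exists\neg\neg\varepsilon_i,s_{ij})\wedge\kappa(\mu_4,\neg\varepsilon_i,\eta_{ij},s_{ij}).
\end{align*}
Let $\psi=\psi_4\vee(p\to\forall p)$ and $\lambda=\big(\forall\bigwedge_{i\ne j}\chi_{ij}\big)\to\psi$.
\end{definition}

The disjunct $p\to\forall p$ will only be used to count logics.

\begin{proposition}\label{prop:derive}
$\ms+\lambda^t\vdash\psi^t$.
\end{proposition}

\begin{proof}
Let $\fB$ be an $\ms$-algebra with $\Op(\fB)\vDash\lambda$, and give $p,q$ any values in $\Op(\fB)$. Let the value of $s_{ij}$ be the element that Lemma~\ref{lem:kappa} provides for the values of $\mu_4$ and $\neg\varepsilon_i$. The values of $\exists\neg\neg\varepsilon_i$ and $\eta_{ij}$ lie in $\Op(\fB)_0$, so every $\chi_{ij}$ has value $1$. Hence so does $\psi$. Now apply \eqref{eq:open}.
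\end{proof}

\subsection{A logic with no modal companion}

Let $X=A\cup B\cup C\cup D\cup\{r\}$, where, with $n$ ranging over $\omega$,
\[
A=\{a_n\}_n,\quad B=\{b_n\}_{n\text{ even}},\quad C=\{c_n\}_n,\quad D=\{d_n\}_{n\ne1}.
\]
The \emph{level} of a point is its index, and $r$ has level $\omega$. Let $X_n$ be the set of points of level less than $n$. Put $xQy$ iff the level of $y$ is at most that of $x$. The four points of level $0$ are $R$-maximal, and $r$ sees every point. The proper successors of the remaining points are as follows.
\[
\begin{array}{c|l}
a_n&a_0,\dots,a_{n-1}\\
b_n&a_0,\dots,a_{n-1},\ b_0\\
c_n&a_0,\dots,a_{n-1},\ c_0\\
d_n&a_0,\dots,a_{n-1},\ c_0,\ c_{n-1},\ c_n,\ d_0
\end{array}
\]
This defines a partial order $R\subseteq Q$. Every point of level greater than $k$ sees $a_k$, so \eqref{eq:O} holds and $\fF_1=(X,R,Q)$ is an $\mipc$-frame.

Consider the boolean algebra of subsets of $X$ that meet each of $A,B,C,D$ in a finite or cofinite subset. Its elements are finite unions of singletons and tails of the four sequences, and inspection of these shows that it is closed under $R^{-1}$. It also contains all $Q$-upsets, which are the finite sets $X_n$, the set $X\setminus\{r\}$, and $X$. Therefore, its $R$-upsets form a subalgebra $\fA_1$ of $\fF_1^+$.

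\begin{proposition}\label{prop:A1}
$\fA_1\vDash\lambda$ and $\fA_1\nvDash\psi$.
\end{proposition}

\begin{proof}
The valuation $p\mapsto\{a_0,b_0\}$, $q\mapsto\{a_0,c_0\}$ refutes $\psi$ at $r$.

Suppose a valuation in $\fA_1$ refutes $\lambda$. Then at some point the antecedent of $\lambda$ is true and $\psi_4$ is false. By Lemma~\ref{lem:tags} this point is $r$, so all $\chi_{ij}$ are true everywhere. Choose $i,j$ with $m_i=c_0$ and $m_j=d_0$, and write $s=s_{ij}$. Identifying formulas with their truth sets, we have
\[
\mu_4=A\cup X_1,\quad\neg\varepsilon_i=A\cup B\cup\{d_0\},\quad\neg\varepsilon_j=A\cup B\cup C,\quad\exists\neg\neg\varepsilon_i=X_1.
\]
We claim that for $1\le n<\omega$,
\begin{equation}\label{eq:parity}
\text{if }\kappa(\mu_4,\neg\varepsilon_i,X_n,s)=X,\text{ then }c_n\in s\text{ iff }n\text{ is even}.
\end{equation}
If $n$ is even, then $b_n\in\neg\varepsilon_i\wedge(\mu_4\to X_n)$ and $c_n\in X_n\to\mu_4$. Since $b_nE_Qc_n$, the first conjunct of $\kappa$ gives $c_n\in s$. If $n$ is odd, then $a_n$ is the only point of level $n$ in $\neg\varepsilon_i$, so $c_n\in\forall(\neg\varepsilon_i\to\mu_4\vee X_n)$. Since $c_n\notin\mu_4\vee X_n$, the second conjunct gives $c_n\notin s$. This proves \eqref{eq:parity}.

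We next compute $\eta_{ij}$. The points outside $\neg\varepsilon_j\vee\mu_4$ are $r$ and the $d_n$ with $n\ge2$. The points of $\neg\varepsilon_j\setminus\mu_4$ seen by such a $d_n$ are $c_{n-1}$ and $c_n$. Hence $d_n\in\nu_{ij}$ iff $s$ contains both or neither of $c_{n-1},c_n$. As $s\cap C$ is finite or cofinite in $C$, there is a least $n\ge2$ for which this happens. For this $n$ we have $\eta_{ij}=X_n$.

By \eqref{eq:parity} and the first conjunct of $\chi_{ij}$, we have $c_1\notin s$. Membership in $s$ alternates along $c_1,\dots,c_{n-1}$ and does not change at $c_n$. So $c_n\in s$ iff $n$ is odd. But \eqref{eq:parity} and the second conjunct of $\chi_{ij}$ give that $c_n\in s$ iff $n$ is even, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nocompanion}
The logic $\mipc+\lambda$ has no modal companion. Moreover, there are continuum many extensions of $\mipc$ with no modal companion.
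\end{theorem}

\begin{proof}
By Proposition~\ref{prop:derive}, a logic that contains $\lambda$ but not $\psi$ has no modal companion. By Proposition~\ref{prop:A1}, $\mipc+\lambda$ is such a logic.

Let $\sL_1$ be the logic of $\fA_1$, and let $\sL$ range over the extensions of $\mipc+(p\to\forall p)$. Each $\sL\cap\sL_1$ contains $\lambda$ but not $\psi$, so it suffices to count these intersections. Both quantifiers are trivial in $\sL$. Hence the logics $\sL$ correspond bijectively to superintuitionistic logics, of which there are continuum many \cite{Jan68}.

Monadic Heyting algebras are congruence-distributive, so the lattice of extensions of $\mipc$ is distributive. Therefore, $\sL$ is determined by $\sL\cap\sL_1$ and $\sL+\sL_1$. The $Q$-upsets of $\fF_1$ form a chain, so $\sL_1\vdash(\forall p\to\forall q)\vee(\forall q\to\forall p)$. Thus, $\sL+\sL_1$ corresponds to an extension of the G\"odel--Dummett logic, and there are only countably many of those (see \cite{CZ97}). Consequently, $\sL\cap\sL_1$ takes continuum many values.
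\end{proof}

\begin{remark}
In particular, $\fA_1$ is not isomorphic to $\Op(\fB)$ for any $\ms$-algebra $\fB$. The existence of such an algebra is stated without proof at the end of \cite[Sec.~2]{BC20}, and is treated as open in the later \cite[Rem.~3.10]{BC24b}. Our argument shows more: no algebra of this form in the variety generated by $\fA_1$ contains a copy of $\fA_1$.
\end{remark}

\section{Translation of extensions of $\mpipc$ into $\ms$}\label{sec:casari}

In $\fF_1$ the point $d_n$ has a proper successor $c_n$ in its own cluster. Call a frame \emph{clean} if no point has a proper successor in its own cluster. The logic
\[
\mpipc=\mipc+\big(\forall((p\to\forall p)\to\forall p)\to\forall p\big)
\]
is the logic of the finite clean $\mipc$-frames \cite[Lem.~4.4 and Thm.~5.17]{BBI23}. In this section we prove that all its extensions have modal companions.

Fix a finite set $P$ of letters, further letters $s_1,\dots,s_n$, and formulas $\sigma_1,\dots,\sigma_n$ of $\ms$ in the letters $P$. An $\mipc$-model for $P\cup\{s_1,\dots,s_n\}$ is \emph{exact} if it is finite and clean, and each $s_i$ is true exactly where $\Box\sigma_i$ is true in the $\ms$-model on $(X,R,E_Q)$. Fix also a formula $\gamma(P,s_1,\dots,s_n)$ of $\mipc$ that is true in all exact models. Our aim is to replace the $s_i$ by intuitionistic formulas so that $\gamma$ becomes a theorem of $\mpipc$.

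We do this by repeatedly correcting a substitution outside the region where it already works, and measuring progress by a rank. This strategy comes from Ghilardi's work on projective formulas \cite{Ghi99,Ghi00}, which Je\v r\'abek \cite{Jer15} extended to formulas with parameters.

\subsection{Types and assignments}

Let $\Phi_0$ consist of the subformulas of $\gamma$ and of $\bot\to\bot$, together with $P$ and the $s_i$. Let $\Phi$ consist of the subformulas of the formulas $\exists\bigwedge\Psi$, where $\varnothing\ne\Psi\subseteq\Phi_0$. Call a formula \emph{quantified} if it begins with $\forall$ or $\exists$. Quantified formulas persist along $Q$, and each member of $\Phi$ is quantified or a conjunction of members of $\Phi_0$.

The \emph{type} $\tp(x)$ of a point in a model is the set of members of $\Phi$ true at it. For $\tau\subseteq\Phi$ let $\tau^\circ$ be the set of its quantified members. Let $T$ be the set of types realized in exact models. Every member of $T$ contains $\gamma$.

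\begin{lemma}\label{lem:transfer}
Let $x,y$ be points of possibly different models. If $\tp(x)^\circ\subseteq\tp(y)$, then $\tp(x)\subseteq\tp(y')$ for some $y'$ in the cluster of $y$.
\end{lemma}

\begin{proof}
The formula $\exists\bigwedge(\tp(x)\cap\Phi_0)$ is in $\tp(x)^\circ$. So some $y'$ in the cluster of $y$ satisfies $\tp(x)\cap\Phi_0$. It also satisfies $\tp(x)^\circ$, and hence all of $\tp(x)$.
\end{proof}

For $\tau,d\subseteq\Phi$, say that $\tau$ \emph{fits} $d$ if $\tau\subseteq d$, $\bot\notin\tau$, and for compound formulas in $\Phi$,
\begin{align*}
\alpha\wedge\alpha'\in\tau&\ \text{ iff }\ \alpha\in\tau\text{ and }\alpha'\in\tau,\\
\alpha\vee\alpha'\in\tau&\ \text{ iff }\ \alpha\in\tau\text{ or }\alpha'\in\tau,\\
(\alpha\to\alpha')\in\tau&\ \text{ iff }\ (\alpha\to\alpha')\in d\text{ and }(\alpha\notin\tau\text{ or }\alpha'\in\tau).
\end{align*}
Let $d(x)$ be the intersection of the types of the proper successors of $x$, an empty intersection being $\Phi$. Then $\tp(x)$ fits $d(x)$, and every type fits itself. If two sets fit the same $d$ and we prove by induction on formulas that they are equal, only letters and quantified formulas need attention.

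Let $\Omega$ be the disjoint union of all finite clean models for $P$, one from each isomorphism class. Let $V(x)$ be the set of letters of $P$ true at $x\in\Omega$. A subset of $\Omega$ is \emph{definable} if it is the truth set of a formula of $\mipc$ in the letters $P$. It is \emph{constructible} if it is a boolean combination of definable sets. For definable $U,U'$,
\[
R^{-1}[U\setminus U']=\Omega\setminus(U\to U'),\qquad Q^{-1}[U\setminus U']=\Omega\setminus\forall(U\to U').
\]
So constructible sets are closed under $R^{-1}$ and $Q^{-1}$, and the largest $R$-upset inside a constructible set is definable.

\begin{definition}
An \emph{assignment} $u$ gives each $s_i$ a definable set $u(s_i)$. We write $\tp_u$ for types in the resulting model on $\Omega$, and put
\begin{align*}
G_u&=\{x\mid\tp_u(y)\in T\text{ for all }y\in Q[x]\},\\
\rk_u(x)&=\{\tp_u(y)\mid y\in Q[x]\cap G_u\}.
\end{align*}
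An assignment \emph{extends} $u$ if it agrees with $u$ on $G_u$.
\end{definition}

The set $G_u$ is a constructible $Q$-upset, and $\tp_u$ and $\rk_u$ have constructible fibers. If $u'$ extends $u$, then types on $G_u$ are unchanged. Hence $G_u\subseteq G_{u'}$ and $\rk_u(x)\subseteq\rk_{u'}(x)$, and extension is transitive. We want an assignment with $G_u=\Omega$.

\subsection{Extending assignments}

\begin{lemma}\label{lem:repair}
Each assignment $u$ has an extension $u'$ such that $G_{u'}$ contains every cluster $C$ with $Q[C]\setminus C\subseteq G_u$.
\end{lemma}

\begin{proof}
Call such a cluster \emph{critical} if it is disjoint from $G_u$. For $x\notin G_u$ put
\begin{gather*}
D(x)=\{\tp_u(y)\mid y\in R[x]\cap G_u\},\qquad\delta(x)=(V(x),D(x)),\\
\Delta(x)=\{\delta(y)\mid y\in Q[x]\setminus G_u\}.
\end{gather*}
These maps have finitely many values and constructible fibers. If $x$ lies in a critical cluster $C$, then $\Delta(x)=\delta[C]$. By cleanness, $R[x]\cap G_u$ is then the set of proper successors of $x$, so $d(x)=\bigcap D(x)$.

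Taking a finite disjoint union, fix an exact model $\fN$ realizing all of $T$. For each set $\Delta$ of the form $\delta[C]$ with $C$ critical, we build an exact model $\fN_\Delta$. Let
\[
Y=\{y\in\fN\mid\tau^\circ\subseteq\tp(y)\text{ for some }(V,D)\in\Delta\text{ and }\tau\in D\}.
\]
This is a $Q$-upset of $\fN$. Add $\Delta$ to $Y$ as a new cluster, $Q$-below all of $Y$. The proper successors of $(V,D)\in\Delta$ are the $y\in Y$ such that $\tau\subseteq\tp(y)$ for some $\tau\in D$. They form an $R$-upset, so $R$ remains a partial order.

To verify \eqref{eq:O}, let $x\in C$ and $y\in Y$. There is $z\in Q[C]\setminus C$ with $\tp_u(z)^\circ\subseteq\tp(y)$. By \eqref{eq:O} in $\Omega$, we may replace $z$ by a point of its cluster that $x$ sees. Then $\tp_u(z)\in D(x)$, and Lemma~\ref{lem:transfer} gives a successor of $\delta(x)$ in the cluster of $y$.

We thus have a finite clean frame. Make exactly the letters of $V$ true at $(V,D)$ among those of $P$. They persist along $R$ because $V\subseteq\bigcap D$. Interpret $s_i$ by $\Box\sigma_i$. This defines $\fN_\Delta$, and the points of $Y$ keep their types. Each $\tau\in D$ is realized in $\fN$, necessarily at a successor of $(V,D)$. So the types of the proper successors of $(V,D)$ have intersection $\bigcap D$.

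For $x\notin G_u$, let $\pi(x)\in T$ be the type of $\delta(x)$ in $\fN_{\Delta(x)}$, provided this model is defined. Let $u'(s_i)$ be the largest $R$-upset inside the constructible set
\[
(u(s_i)\cap G_u)\cup\{x\notin G_u\mid\pi(x)\text{ is defined and contains }s_i\}.
\]
Then $u'$ extends $u$.

Let $C$ be critical. We show by induction on formulas that $\tp_{u'}(x)=\pi(x)$ for all $x\in C$. Both sets fit $\bigcap D(x)$, and they agree on $P$. They agree on $s_i$ because $s_i\in\pi(x)$ implies that all proper successors of $x$ lie in $u(s_i)\cap G_u$. The step for $\exists\alpha$ holds because $\delta$ maps $C$ onto the cluster $\delta[C]$. For $\forall\alpha$, use in addition that by \eqref{eq:O} a point satisfies $\forall\alpha$ iff its whole cluster satisfies $\alpha$ and all its proper successors satisfy $\forall\alpha$. Thus, $C\subseteq G_{u'}$.
\end{proof}

Lemma~\ref{lem:repair} gains only one layer of clusters, while the depth of $\Omega$ is unbounded. The next lemma treats all points of a given rank at once.

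\begin{lemma}\label{lem:rank}
Let $J\subseteq T$, and suppose that no $x\notin G_u$ has $\rk_u(x)\subsetneq J$. Then $u$ has an extension $u''$ such that no $x\notin G_{u''}$ has $\rk_{u''}(x)\subseteq J$.
\end{lemma}

\begin{proof}
Let $W=\{x\notin G_u\mid\rk_u(x)=J\}$. It is constructible, and $G_u\cup W$ is a $Q$-upset by the hypothesis. Put
\[
\Theta=\bigcap\{\tau^\circ\mid\tau\in J\},\qquad J_0=\{\tau\in J\mid\tau^\circ=\Theta\}.
\]
For $d\subseteq\Phi$ and $V\subseteq P$, let $f(d,V)$ be some $\tau\in J_0$ that fits $d$ and has $\tau\cap P=V$. If there is none, $f(d,V)$ is undefined. Since types fit themselves, we may arrange that
\begin{equation}\label{eq:copy}
f(\tau,\tau\cap P)=\tau\quad\text{for all }\tau\in J_0.
\end{equation}
Define a partial labeling $\ell$ of $G_u\cup W$ by recursion on $|R[x]|$. On $G_u$ let $\ell=\tp_u$. For $x\in W$ let
\[
\ell(x)=f\Big(\bigcap\{\ell(y)\mid y\text{ is a proper successor of }x\},\,V(x)\Big),
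\]
provided all proper successors of $x$ are labeled and this value of $f$ is defined. The labeled points form an $R$-upset, and $xRy$ implies $\ell(x)\subseteq\ell(y)$ for labeled $x$.

\smallskip
\emph{Step 1: the fibers of $\ell$ are constructible.} Fix $\tau$, and assume this for all $\tau'\supsetneq\tau$. It is enough to treat the points of $W$ with label $\tau$, so we may assume that $\tau\in J_0$. The set $U=G_u\cup\bigcup_{\tau'\supsetneq\tau}\ell^{-1}(\tau')$ is a constructible $R$-upset on which $\ell$ has constructible fibers. Put
\[
d_U(z)=\bigcap\{\ell(y)\mid y\in R[z]\cap U\},\qquad Z=\{z\notin U\mid f(d_U(z),V(z))=\tau\}.
\]
Then $Z$ and the fibers of $d_U$ are constructible. We claim that $x\in W$ has label $\tau$ iff
\begin{enumerate}
\item[(a)] $x\notin U$ and $\tau\subseteq d_U(x)$, and
\item[(b)] each $y\in R[x]\setminus U$ has $V(y)=\tau\cap P$ and sees a point of $Z$.
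\end{enumerate}
If $\ell(x)=\tau$, then (a) holds and every $y\in R[x]\setminus U$ has label $\tau$. Any $R$-maximal point of $R[y]\setminus U$ then lies in $Z$, so (b) holds.

Conversely, assume (a) and (b). We show by induction on $|R[y]|$ that each $y\in R[x]\setminus U$ has label $\tau$. If all proper successors of $y$ are in $U$, then $y\in Z$ by (b), so $\ell(y)=\tau$. Otherwise, its proper successors outside $U$ have label $\tau$, and those in $U$ have labels containing $\tau$ by (a). The intersection of these labels is $\tau$, so $\ell(y)=\tau$ by \eqref{eq:copy}. This proves the claim, and (a) and (b) define a constructible set.

\smallskip
\emph{Step 2: the assignment.} Let $u'(s_i)$ be the set of labeled points whose label contains $s_i$. It is a constructible $R$-upset, hence definable, and $u'$ extends $u$. Let $u''$ be the extension of $u'$ given by Lemma~\ref{lem:repair}.

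Call $x$ \emph{settled} if every $y\in Q[x]$ is labeled and $\ell(y)=\tp_{u'}(y)$. All points of $G_u$ are settled, and all settled points lie in $G_{u'}$.

Suppose toward a contradiction that $x\notin G_{u''}$ and $\rk_{u''}(x)\subseteq J$. Then $x\in W$ and $x$ is not settled. Choose a $Q$-maximal cluster $C\subseteq Q[x]$ of unsettled points. Then $C\subseteq W$, and $Q[C]\setminus C$ consists of settled points. Hence $\ell=\tp_{u'}=\tp_{u''}$ on $Q[C]\setminus C$, and $C\subseteq G_{u''}$. In particular, $\tp_{u''}(c)\in J$ for $c\in C$.

Let $c\in C$. By cleanness its proper successors lie in $Q[C]\setminus C$. So $d(c)$ is the same for $u'$ and $u''$, and is the intersection of their labels. Since $\rk_u(c)=J$, every type in $J$ is realized in $Q[c]\cap G_u$. By persistence,
\begin{equation}\label{eq:theta}
\tp_{u'}(c)^\circ\subseteq\Theta\quad\text{and}\quad\tp_{u''}(c)^\circ\subseteq\Theta.
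\end{equation}
Thus, $\tp_{u''}(c)\in J_0$. This type fits $d(c)$ and meets $P$ in $V(c)$, so $\ell(c)$ is defined.

\smallskip
\emph{Step 3: $\tp_{u'}(c)=\ell(c)$ for all $c\in C$.} This will show that the points of $C$ are settled, which is the desired contradiction. We use induction on formulas. Both sets fit $d(c)$ and they agree on letters. By \eqref{eq:theta}, a quantified formula outside $\Theta$ belongs to neither. Since $\Theta\subseteq\ell(c)$, it remains to show that the members of $\Theta$ are true at $c$ under $u'$.

Let $\forall\alpha\in\Theta$. Every type in $J$ contains $\alpha$, and every point of $Q[c]$ has its label in $J$. So $\alpha$ is true on $Q[c]\setminus C$ because these points are settled, and on $C$ by the induction hypothesis.

Let $\exists\alpha\in\Theta$. This formula is true at $c$ under $u''$, and the $u''$-types on $C$ lie in $J_0$. So some member of $J_0$ contains $\alpha$. Let $\tau$ be a maximal such member. By Lemma~\ref{lem:transfer} there is $c'\in C$ with $\tau\subseteq\tp_{u''}(c')$. The type $\tau$ is realized in $Q[c']\cap G_u$, so by \eqref{eq:O} the point $c'$ has a proper successor $y\in G_u$ with $\ell(y)^\circ=\Theta$. Then $\ell(y)\in J_0$ and
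\[
\tau\subseteq\tp_{u''}(c')\subseteq d(c')\subseteq\ell(y).
\]
By maximality these four sets are equal. Therefore, $\ell(c')=f(\tau,\tau\cap P)=\tau$. By the induction hypothesis $\alpha$ is true at $c'$ under $u'$, so $\exists\alpha$ is true at~$c$.
\end{proof}

\begin{proposition}\label{prop:subst}
There are formulas $\alpha_1,\dots,\alpha_n$ of $\mipc$ in the letters $P$ such that $\mpipc\vdash\gamma(P,\alpha_1,\dots,\alpha_n)$.
\end{proposition}

\begin{proof}
Start with any assignment, and apply Lemma~\ref{lem:rank} to all subsets $J$ of $T$ in order of nondecreasing size. The conclusion of the lemma is preserved under extension, so its hypothesis holds at each stage. The last stage has $J=T$ and gives an assignment $u$ with $G_u=\Omega$. Let $\alpha_i$ define $u(s_i)$. Then $\gamma(P,\alpha_1,\dots,\alpha_n)$ is true throughout $\Omega$, and so is valid in every finite clean frame.
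\end{proof}

\subsection{Existence of modal companions}

\begin{theorem}\label{thm:casari}
For every extension $\sL$ of $\mpipc$, both $\ms+\sL^t$ and $\ms+\grz+\sL^t$ are modal companions of $\sL$.
\end{theorem}

\begin{proof}
It is enough to show that $\ms+\grz+\sL^t\vdash\varphi^t$ implies $\sL\vdash\varphi$. A derivation of $\varphi^t$ uses finitely many substitution instances of members of $\sL^t$. Rename their letters apart and take a conjunction. We obtain $\theta(s_1,\dots,s_n)\in\sL$ and formulas $\sigma_1,\dots,\sigma_n$ such that $\varphi^t$ follows from $\theta^t(\sigma_1,\dots,\sigma_n)$ and theorems of $\ms+\grz$ by modus ponens and necessitation alone. We may choose the $s_i$ outside the finite set $P$ of letters occurring in the $\sigma_i$ or in this derivation.

In an exact model, $\theta$ has the same truth set as $\theta^t(\sigma_1,\dots,\sigma_n)$, and $\varphi$ has the same truth set as $\varphi^t$. If $\forall\theta$ is true at $x$, then $\theta^t(\sigma_1,\dots,\sigma_n)$ is true throughout the generated submodel on $Q[x]$. Its frame validates $\ms+\grz$, so $\varphi^t$ is true at $x$. Thus, $\gamma=\forall\theta\to\varphi$ is true in all exact models.

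By Proposition~\ref{prop:subst}, $\mpipc\vdash\forall\theta(\alpha_1,\dots,\alpha_n)\to\varphi$ for some $\alpha_1,\dots,\alpha_n$. The antecedent belongs to $\sL$, and hence so does $\varphi$.
\end{proof}

\section{Translations into $\mst$}\label{sec:mst}

A single extension of $\mpipc$ settles the three remaining arrows. Its axioms say that any open set containing a certain point can be made smaller, while the past modality provides a least such set. A conflict of this kind also underlies the analysis of van Benthem's incomplete logic by Holliday and Litak \cite{HL19}.

\begin{definition}
Let $\xi=\exists(\mu_3\to\forall(s\to\mu_3))\to\mu_3$, and let $\sL_2$ be the extension of $\mpipc$ by
\[
\lambda_1=s\to\xi\vee\psi_3\quad\text{and}\quad\lambda_2=(s\wedge\forall(s\to\xi))\to\psi_3.
\]
\end{definition}

\begin{proposition}\label{prop:tense}
$\mst+\sL_2^{t\#}\vdash\psi_3^{t\#}$, but $\sL_2\nvdash\psi_3$.
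\end{proposition}

\begin{proof}
Let $\fB$ be an $\mst$-algebra validating $\sL_2^{t\#}$. Then the algebra $\Op(\fB)$ of its $\Box_F$-open elements validates $\sL_2$. Give $p,q$ any values in $\Op(\fB)$, and let $s=\Diamond_P(-\psi_3)$, the least open element above $-\psi_3$. By $\lambda_1$ we have $-\psi_3\le\xi$, so $s\le\xi$. Then $\lambda_2$ gives $-\psi_3\le s\le\psi_3$, so $\psi_3=1$. This proves the first assertion.

For the second, let $X=\{a_n,c_n\mid n\le\omega\}\cup\{b_0,r\}$, where $r$ has level $\omega+1$. Define $Q$ and $X_n$ by levels as in Section~\ref{sec:ms}. The points $a_0,b_0,c_0$ are $R$-maximal. The proper successors of the others are as follows, where $1\le n\le\omega$.
\[
\begin{array}{c|l}
a_n&a_k\ (k<n)\\
c_n&a_k\ (k<n),\ c_0\\
r&a_k\ (k\le\omega),\ b_0,\ c_0,\ c_\omega
\end{array}
\]
This is a clean $\mipc$-frame $\fF_2$. It validates the Casari axiom. Indeed, if $\forall p$ is false at $x$, take $y\in Q[x]$ of least level at which $p$ is false. All proper successors of $y$ satisfy $\forall p$. So $y$ satisfies $p\to\forall p$ but not $\forall p$, and the antecedent of the axiom is false at $x$.

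Call $K\subseteq X$ \emph{admissible} if, for all sufficiently large finite $n$, we have $a_n\in K$ iff $a_\omega\in K$, and $c_n\in K$ iff $c_\omega\in K$. Admissible sets form a boolean algebra, and we check that it is closed under $R^{-1}$. If $K$ contains some $a_k$, then it contains one with $k$ finite, and $R^{-1}[K]$ contains all points of level greater than $k$. Otherwise $R^{-1}[K]$ contains no $a_k$, and it contains either all $c_k$ or just those in $K$.

The only $Q$-upset that is not admissible is $X_\omega$. For an admissible $R$-upset $U$, the inclusion $X_\omega\subseteq U$ implies $X_{\omega+1}\subseteq U$, and $U\subseteq X_\omega$ implies that $U$ is finite. So neither $\forall U$ nor $\exists U$ equals $X_\omega$. Thus, the admissible $R$-upsets form a subalgebra $\fA_2$ of $\fF_2^+$. The valuation $p\mapsto\{a_0,b_0\}$, $q\mapsto\{a_0,c_0\}$ refutes $\psi_3$ in $\fA_2$.

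It remains to verify $\lambda_1$ and $\lambda_2$. Suppose that, under a valuation in $\fA_2$, some point satisfies $s$ but not $\psi_3$. By Lemma~\ref{lem:tags} this point is $r$, and $\mu_3=X_1\cup\{a_k\mid k\le\omega\}$. Since $c_\omega\in s$, there is a least finite $n\ge1$ with $c_n\in s$. Then
\[
\forall(s\to\mu_3)=X_n,\qquad\mu_3\to X_n=X_n\cup\{c_n\},\qquad\xi=X_{n+1}\to\mu_3.
\]
So $\xi$ is true at $r$, as $\lambda_1$ requires. It is false at $c_n\in s$, so $\forall(s\to\xi)$ is false at $r$, as $\lambda_2$ requires.
\end{proof}

\begin{remark}
Every $\mipc$-frame gives an $\mst$-algebra, so $\sL_2$ is Kripke incomplete. Thus, Theorem~\ref{thm:casari} covers logics to which \cite[Prop.~3.11]{BC24b} does not apply.
\end{remark}

\begin{theorem}\label{thm:five}
The translation $(-)^\natural$ is hereditary. None of $(-)^t$, $(-)^\flat$, $(-)^\#$, $(-)^\dagger$ is hereditary.
\end{theorem}

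\begin{proof}
Theorems~\ref{thm:temporal} and~\ref{thm:nocompanion} deal with $(-)^\natural$ and $(-)^t$. Proposition~\ref{prop:tense} and \eqref{eq:commute} deal with $(-)^\flat$.

Let $\sM=\ms+\sL_2^t$. By Theorem~\ref{thm:casari} and Proposition~\ref{prop:tense}, $\sM\nvdash\psi_3^t$, while $\mst+\sM^\#\vdash\psi_3^{t\#}$. So $(-)^\#$ is not hereditary.

Let $\sM'=\ts+\sL_2^\natural$. By Theorem~\ref{thm:temporal}, $\sM'\nvdash\psi_3^\natural$, while Proposition~\ref{prop:tense} and \eqref{eq:commute} give $\mst+(\sM')^\dagger\vdash\psi_3^{\natural\dagger}$. So $(-)^\dagger$ is not hereditary.
\end{proof}

\section{Connection with the propositional case}

The failure for $(-)^\#$ says that adding a past modality to an extension of $\ms$ need not be conservative. The same is known for normal unimodal logics (see \cite{HL19}). Even above $\sf K4$, the minimal tense extension of a logic with the finite model property can be Kripke incomplete \cite{Wol96}. Nevertheless, the method of Section~\ref{sec:ts} shows that conservativity never fails there. We know of no earlier proof of the following statements.

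\begin{theorem}
\begin{enumerate}
\item[]
\item For every superintuitionistic logic $\sL$, the least Heyting--Brouwer logic containing $\sL$ is conservative over $\sL$.
\item For every normal extension $\sM$ of $\sf K4$, the least tense logic containing $\sM$ is conservative over $\sM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Equip the Lindenbaum--Tarski algebra of $\sL$ with identity quantifiers and apply Proposition~\ref{prop:supported}. The quantifiers of the resulting algebra are again the identity, so the support of $(a,b)$ is the coimplication of $a$ and $b$. We obtain a bi-Heyting algebra whose Heyting reduct has logic $\sL$.

(2). Let $\fB$ be a $\sf K4$-algebra and $a\in\fB$. The set $F=\{c\mid c\le\Box c,\ a\le\Box c\}$ contains $1$ and is closed under finite meets. In an elementary extension choose $e$ below all of $F$ with $e\le\Box e$ and $a\le\Box e$. Let $\fB'$ be generated by $\fB$ and $e$, so $\fB\le_1\fB'$. Since $e\le\Box e$, the relation $x\wedge e=y\wedge e$ is a congruence, and it identifies $e$ with $1$.

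Let $c\in\fB'$ and $a\le\Box c$. Choose $c_0\in\fB$ with $c_0\wedge e=c\wedge e$. Then $a\le\Box(c\wedge e)\le\Box c_0$, so $c_0\wedge\Box c_0\in F$ by transitivity. Hence $e\le c_0$, and so $e\le c$. Thus, $e$ is the least $c\in\fB'$ with $a\le\Box c$.

This property of $a$ and $e$ is universal. Iterating as in Proposition~\ref{prop:supported}, we obtain a $\le_1$-extension of $\fB$ in which $\Box$ has a left adjoint. It is therefore the reduct of a tense algebra, and it has the same modal logic as $\fB$. Now take $\fB$ to be the Lindenbaum--Tarski algebra of $\sM$.
\end{proof}

\begin{thebibliography}{BBI23}

\bibitem[Bez99]{Bez99} G.~Bezhanishvili, \emph{Varieties of monadic Heyting algebras. Part II: Duality theory}, Studia Logica 62 (1999).

\bibitem[BBI23]{BBI23} G.~Bezhanishvili, K.~Brantley, and J.~Ilin, \emph{Monadic intuitionistic and modal logics admitting provability interpretations}, J. Symb. Log. 88 (2023).

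\bibitem[BC20]{BC20} G.~Bezhanishvili and L.~Carai, \emph{Temporal interpretation of intuitionistic quantifiers: Monadic case}, arXiv:2009.00218.

\bibitem[BC24a]{BC24a} G.~Bezhanishvili and L.~Carai, \emph{Failure of the Blok--Esakia Theorem in the monadic setting}, arXiv:2405.09401.

\bibitem[BC24b]{BC24b} G.~Bezhanishvili and L.~Carai, \emph{Failure of Esakia's theorem in the monadic setting}, arXiv:2409.05607.

\bibitem[BC25]{BC25} G.~Bezhanishvili and L.~Carai, \emph{Esakia's theorem for the amended monadic intuitionistic calculus}, arXiv:2512.18111.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Oxford University Press, 1997.

\bibitem[DL59]{DL59} M.~Dummett and E.~J. Lemmon, \emph{Modal logics between S4 and S5}, Z. Math. Logik Grundlagen Math. 5 (1959).

\bibitem[Esa19]{Esa19} L.~Esakia, \emph{Heyting algebras: Duality theory}, Springer, 2019.

\bibitem[Fin74]{Fin74} K.~Fine, \emph{An incomplete logic containing S4}, Theoria 40 (1974).

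\bibitem[FS77]{FS77} G.~Fischer Servi, \emph{On modal logic with an intuitionistic base}, Studia Logica 36 (1977).

\bibitem[Ghi99]{Ghi99} S.~Ghilardi, \emph{Unification in intuitionistic logic}, J. Symb. Log. 64 (1999).

\bibitem[Ghi00]{Ghi00} S.~Ghilardi, \emph{Best solving modal equations}, Ann. Pure Appl. Logic 102 (2000).

\bibitem[HL19]{HL19} W.~H. Holliday and T.~Litak, \emph{Complete additivity and modal incompleteness}, Rev. Symb. Log. 12 (2019).

\bibitem[Jan68]{Jan68} V.~A. Jankov, \emph{The construction of a sequence of strongly independent superintuitionistic propositional calculi}, Soviet Math. Dokl. 9 (1968).

\bibitem[Je\v r15]{Jer15} E.~Je\v r\'abek, \emph{Rules with parameters in modal logic I}, Ann. Pure Appl. Logic 166 (2015).

\bibitem[JK25]{JK25} M.~Jibladze and E.~Kuznetsov, \emph{An explicit Kuznetsov--Muravitsky enrichment}, Ann. Pure Appl. Logic 176 (2025), 103628.

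\bibitem[KM86]{KM86} A.~V. Kuznetsov and A.~Yu. Muravitsky, \emph{On superintuitionistic logics as fragments of proof logic extensions}, Studia Logica 45 (1986).

\bibitem[Wol96]{Wol96} F.~Wolter, \emph{A counterexample in tense logic}, Notre Dame J. Formal Logic 37 (1996).

\end{thebibliography}

\end{document}
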